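\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\As}{\mathsf A}
\newcommand{\Bs}{\mathsf B}
\newcommand{\Cs}{\mathsf C}
\newcommand{\Rs}{\mathsf R}
\newcommand{\one}{\mathsf Z}
\renewcommand{\epsilon}{\varepsilon}

\title[Iterated commutators in Thompson's group]
{Iterated commutators in Thompson's group and Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Replace a finite subset of a group by the set of commutators of its members, and repeat.
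For explicit pairs $f_k,g_k$ in Thompson's group $F$, this process carries the set of words of any given length to the identity.
We show that Peano Arithmetic cannot prove this.
The number of steps needed is not primitive recursive when $k=3$, and as $k$ varies it is cofinal among the provably total functions of Peano Arithmetic.
It follows that the Brin--Sapir conjecture has no proof in $\ACA$.
We also construct two homeomorphisms of the interval whose high powers generate a copy of $\gen{f_3,g_3}$, but which themselves generate a nonamenable group containing neither $F$ nor a nonabelian free group.
\end{abstract}

\maketitle

\section{Introduction}

Let $PL_+(I)$ be the group of increasing piecewise linear homeomorphisms of $I=[0,1]$.
Thompson's group $F$ consists of those with dyadic breakpoints and with slopes that are powers of $2$.
Its elements can be multiplied and compared by hand, yet its subgroups are hard to classify.
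A mild dynamical condition forces a subgroup of $PL_+(I)$ to contain $F$ \cite{BrinU}, and Brin and Sapir proposed that the remaining subgroups are all elementary.

\begin{conj}\label{BS}\cite{BrinEG,Sapir}
A subgroup of $PL_+(I)$ which contains no copy of $F$ is elementary amenable.
\end{conj}

Bleak, Brin and Moore \cite{BBM} found two-generated elementary amenable subgroups $G_{\tau_k}$ of $F$ whose elementary classes are cofinal in $\epsilon_0$, the proof-theoretic ordinal of Peano Arithmetic ($\PA$).
Their analysis runs through an ordering of certain integer matrices.
They pointed out that $\PA$ does not prove this ordering to be well-founded, and suggested attacking Conjecture \ref{BS} by an induction of the same kind.

This leaves two questions.
Does the transfinite induction belong to the conjecture, or only to one way of approaching it?
And do the ordinals leave any trace on finite calculations in $F$?
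We show that they govern the calculation of iterated commutators, and that the conjecture inherits their logical strength.
Conjecture \ref{BS} itself is not decided here.

\subsection{The results}

For a subset $S$ of a group, put
\[
\partial S:=\{[x,y]\mid x,y\in S\}.
\]
The \emph{depth} of $S$ is the least $n$ with $\partial^nS\subseteq\{1\}$, and is $\infty$ if there is no such $n$.
We write $W_r(S)$ for the set of values of words of length at most $r$ in $S\cup S^{-1}$.

Fix $x\in F$ which moves every point of $(0,1)$ to the right and sends $1/4$ to a point which is at least $3/4$.
Given $k\ge2$ and $0\le i\le 2k-2$, let $x_i\in F$ be the affine copy on $[i2^{-k},(i+2)2^{-k}]$ of $x^{-1}$ if $i<k-1$, and of $x$ if $i\ge k-1$.
Set
\[
f_k:=x_1x_3\cdots x_{2k-3},\qquad g_k:=x_0x_2\cdots x_{2k-2}.
\]
This pair generates the group $G_{\tau_k}$ of \cite{BBM}.

\begin{thm}\label{main}
The following statement is true, and is not provable in $\PA$:
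for all $k\ge2$ and all $r$, there is an $n$ such that $\partial^nW_r(f_k,g_k)=\{1\}$.
\end{thm}

The same operation $\partial$ is applied at every step.
Nothing in the statement plays the part of the increasing base of a Goodstein sequence.
The growth is produced by the group.

Theorem \ref{main} comes from an estimate of
\[
d_k(r):=\dep W_r(f_k,g_k).
\]
Let $\tau_1=\omega$ and $\tau_{h+1}=\omega^{\tau_h}$.
Let $H_\alpha$ denote the Hardy functions, which are recalled in Section \ref{ord:sec}.

\begin{thm}\label{growth}
Let $k\ge2$.
\begin{enumerate}
\item For all sufficiently large $n$, we have $d_k(2^n+2)\ge H_{\tau_{k-1}}(n)-n$.
\item The function $d_k$ is bounded by a provably total function of $\PA$.
\end{enumerate}
In particular $d_3$ eventually exceeds every primitive recursive function, and every provably total function of $\PA$ is eventually exceeded by some $d_k$.
\end{thm}

Conjecture \ref{BS} is not a first order statement, but it has the following first order consequence:
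\begin{equation}\label{D}
\textit{every finite $S\subseteq F$ has finite depth or generates a group containing $F$.}
\end{equation}
A group contains $F$ exactly when it contains two noncommuting elements satisfying the two defining relations of $F$.
So each alternative in (\ref{D}) is witnessed by a finite calculation.
Recall that $\ACA$ is second order arithmetic with arithmetical comprehension.

\begin{thm}\label{unprovable}
Statement (\ref{D}) is not provable in $\PA$.
Conjecture \ref{BS}, even for finitely generated subgroups of $F$, is not provable in $\ACA$.
\end{thm}

Our last result concerns a second ingredient that a proof of the conjecture cannot omit.
The generating sets of \cite{BBM} are \emph{fast}: each bump pushes points far enough for a ping-pong argument.
One might hope that the arrangement of the bumps and the absence of $F$ already force elementary amenability, regardless of speed or smoothness.
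They do not.

\begin{thm}\label{slow}
There are homeomorphisms $f$ and $g$ of $I$, with three bumps each, such that:
\begin{enumerate}
\item $\gen{f^n,g^n}\cong G_{\tau_3}$ for all sufficiently large $n$;
\item $\gen{f,g}$ is not amenable;
\item $\gen{f,g}$ contains neither $F$ nor a nonabelian free group.
\end{enumerate}
\end{thm}

\subsection{Related results}

The closest earlier work is \cite{BBM}, from which we take the groups, their signatures and their ranks.
What we add is a cost, in word length, for descending through the ordinals, and a way of paying that cost with commutators.
The descent is modelled on the hydra of Kirby and Paris \cite{KP}, and the passage from Hardy functions to unprovability follows Cichon \cite{Cichon}.
Dison and Riley \cite{DR} used a hydra to produce subgroups with Ackermannian distortion.

Ghys \cite{Ghys} used a closely related sequence of commutator sets to study diffeomorphisms near the identity.
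Erschler \cite{Erschler} studies iterated identities in general, including ones of solvability type.
The group $F$ has recently been shown to be nonamenable \cite{OpenAI,KL}; we do not use this.

Nonamenability in Theorem \ref{slow} comes from the mechanism of Carri\`ere and Ghys \cite{CG}, which Monod \cite{Monod} applied to piecewise projective groups.
Monod's groups contain $F$.
Our action uses a lexicographic order of the kind introduced by Plante \cite{Plante}, and we exclude free subgroups by adapting the argument of Brin and Squier \cite{BrinSquier}.

\subsection{Organization}

Section \ref{objects:sec} lists what we need from \cite{BBM} and from proof theory.
Section \ref{wreath:sec} shows how commutators in a wreath product double word length.
Section \ref{descent:sec} counts the inflations needed to lower a signature.
Theorem \ref{growth} is proved in Section \ref{growth:sec}, and Theorems \ref{main} and \ref{unprovable} in Section \ref{logic:sec}.
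Section \ref{slow:sec}, which proves Theorem \ref{slow}, can be read directly after Section \ref{objects:sec}.

\section{The objects involved}\label{objects:sec}

\subsection{Conventions}

Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$.
Depth does not increase on passing to a subset or to a homomorphic image.
If $S\not\subseteq\{1\}$, then $\dep S=1+\dep\partial S$.
Every nontrivial normal subgroup of $F$ contains $F'$ \cite{CFP}.

\subsection{Standard sets}

The \emph{orbitals} of a homeomorphism of $I$ are the components of its support.
Their endpoints are its \emph{transition points}, and its restrictions to them are its \emph{bumps}.
A bump is positive or negative according as it moves points right or left.
Removing a fundamental domain from an orbital leaves two \emph{feet}.
A finite set of functions with finitely many bumps is \emph{fast} if the fundamental domains can be chosen to make all the feet disjoint \cite{fast}.

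A function is \emph{standard} if it has $m$ bumps on consecutively adjacent orbitals, the first $\lfloor m/2\rfloor$ negative and the rest positive.
\emph{Standard pairs} are certain fast pairs of standard functions, defined recursively in \cite[\S2]{BBM}.
To recognize them we need only two rules.
Let $\{f,g\}$ be a fast pair of standard functions, with the closure of the support of $f$ lying strictly between the extreme transition points of $g$.
Then $(f,g)$ is standard in each of these cases:
\begin{itemize}
\item $f$ is a single bump, $g$ has at least two bumps, and each extreme orbital of $g$ contains a transition point of $f$ \cite[Lemma 4.1]{BBM};
\item $g$ has at least three bumps and $(g^\circ,f)$ is standard, where $g^\circ$ is $g$ without its two extreme bumps.
\end{itemize}
The \emph{oscillation} of $(f,g)$ is the number of orbitals of $g$ containing a transition point of $f$.

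The pair $(f_k,g_k)$ is fast, since all its feet can be given length at most $2^{-k-1}$.
For $k>2$, the bumps of $(g_k^\circ,f_k)$ are arranged like those of $(f_{k-1},g_{k-1})$.
By induction $(f_k,g_k)$ is standard, and its oscillation is $k$.

A \emph{standard set} is a finite linearly ordered set of functions all of whose increasing pairs are standard.
Its \emph{signature} is the function assigning to each pair its oscillation, taken up to order isomorphism.
Subsets of standard sets are standard, so restrictions of signatures are signatures.

\subsection{Signatures}

Let $\one$ be the signature with one element.
The signature $\As+\Bs$ places $\As$ before $\Bs$ and gives the value $0$ to mixed pairs, and $\As\cdot m$ is the sum of $m$ copies of $\As$.
The signature $\As*\one$ adds a greatest element having value $1$ with every other element.
The signature $\exp(\As)$ adds $1$ to every value of $\As$.
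Thus $\exp(\As+\one)=\exp(\As)*\one$.

Let $\Rs_0$ be empty and $\Rs_1=\one$.
For $1<\alpha<\epsilon_0$ with Cantor normal form $\omega^{\beta_1}+\dots+\omega^{\beta_m}$, put
\[
\Rs_\alpha:=\exp(\Rs_{1+\beta_1})+\dots+\exp(\Rs_{1+\beta_m}).
\]
Then
\begin{equation}\label{Rrules}
\Rs_{\alpha+1}=\Rs_\alpha+\one,\qquad \Rs_{\omega^{\beta+1}}=\Rs_{\omega^\beta}*\one,
\end{equation}
and the signature of $\{f_k,g_k\}$ is $\Rs_{\tau_k}=\exp(\Rs_{\tau_{k-1}})$.

We use the following results of \cite{BBM}.

\begin{enumerate}
\item[(S1)] The operations above take signatures of standard sets to signatures of standard sets.
If two standard sets have the same signature, the order preserving bijection between them extends to an isomorphism of the groups they generate \cite[Theorem 2, \S5, \S8.1]{BBM}.

\item[(S2)] Let $A$ have signature $\Bs*\one$ and greatest element $t$.
The other elements of $A$ are supported in an interval $J$ with $Jt\cap J=\emptyset$ \cite[\S7]{BBM}.

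\item[(S3)] The \emph{inflation} of a standard set $A$ by $a\in A$ replaces $a$ by $a^2$ and adds $b^a$ for each $b<a$.
It is again standard.
If $a$ corresponds to the element $m$ of the signature $\As$, the new signature extends $\As$ by an element $i^m$ for each $i<m$ with $\As(i,m)>0$.
These elements are inserted, in their natural order, immediately below $m$.
For $i,j<m\le l$ the new values are
\begin{align*}
(i^m,j^m)&\mapsto\As(i,j),\\
(i,j^m)&\mapsto\min(\As(j,m)-1,\As(i,m)),\\
(i^m,l)&\mapsto\min(\As(i,m),\As(m,l)),
\end{align*}
where $\As(m,m)=\infty$ \cite[\S6]{BBM}.

\item[(S4)] Each standard set $A$ has a rank $\rho(A)<\epsilon_0$, which equals $\alpha$ if the signature is $\Rs_\alpha$.
If $A$ has greatest element $t$, then for every $q$ the set
\[
\{a^{t^p}\mid a\in A\setminus\{t\},\ 0\le p\le q\}
\]
is standard and has smaller rank than $A$ \cite[\S8.5 and the proof of Lemma 9.1]{BBM}.
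\end{enumerate}

The rank is computed in \cite[\S\S8.3--8.4]{BBM} by converting the signature of $A$ into $\Rs_{\rho(A)}$.
Each step of that conversion replaces a part by one of the same cardinality, reorders summands, or deletes summands.
Hence
\begin{equation}\label{size}
|\Rs_{\rho(A)}|\le|A|.
\end{equation}

\subsection{Ordinals and provably total functions}\label{ord:sec}

For $0<\alpha<\epsilon_0$ define $\alpha[n]$ from the last term of the Cantor normal form by
\[
(\gamma+1)[n]=\gamma,\qquad
(\gamma+\omega^{\beta+1})[n]=\gamma+\omega^\beta\cdot n,\qquad
(\gamma+\omega^\lambda)[n]=\gamma+\omega^{\lambda[n]},
\]
where $\lambda$ is a limit.
The \emph{Hardy functions} are given by
\[
H_0(n)=n,\qquad H_\alpha(n)=H_{\alpha[n]}(n+1).
\]
A function is \emph{provably total} if it is computed by an algorithm which $\PA$ proves to halt on all inputs.

Three classical facts will be used; see \cite{BW,BCW}.
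Every primitive recursive function is eventually exceeded by $H_{\tau_2}$.
Every provably total function is eventually exceeded by some $H_{\tau_h}$.
For each fixed $k$, $\PA$ proves transfinite induction on the ordinals at most $\tau_k$ for every arithmetical formula.
We also use that $\ACA$ is conservative over $\PA$ \cite[\S IX.1]{Simpson}.

\section{Commutators in wreath products}\label{wreath:sec}

The operation $\partial$ does not form products.
In a wreath product, however, a product appears as one coordinate of a commutator.

\begin{lem}\label{product}
Let $Y$ be a nonempty set of homeomorphisms supported in an interval $J$, and let $t$ be an increasing homeomorphism with $Jt\cap J=\emptyset$.
Then
\[
\dep(Yt)\ge1+\dep(Y^{-1}Y).
\]
\end{lem}

\begin{proof}
For $u,v\in Y$ we have
\[
[ut,vt]=(u^{-1})^t\,(v^{-1}u)^{t^2}\,v^t.
\]
The middle factor is supported in $Jt^2$, which misses $Jt$.
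So this commutator preserves $Jt$ and agrees there with $(u^{-1}v)^t$.
Restriction to $Jt$ therefore maps $\partial(Yt)$ homomorphically onto a conjugate of $Y^{-1}Y$.
No element of $Yt$ is the identity, and the inequality follows.
\end{proof}

For $\alpha<\epsilon_0$ define
\[
D(\alpha,r):=\dep W_r(A),
\]
where $A$ is a standard set with signature $\exp(\Rs_\alpha)$.
By (S1) the choice of $A$ is immaterial, and $d_k(r)=D(\tau_{k-1},r)$.
Put $r_n:=2^n+2$.

\begin{lem}\label{succ}
For all $\alpha<\epsilon_0$ and all $n$, we have $D(\alpha+1,r_n)\ge1+D(\alpha,r_{n+1})$.
\end{lem}

\begin{proof}
Let $A$ have signature $\exp(\Rs_{\alpha+1})=\exp(\Rs_\alpha)*\one$ and greatest element $t$.
Put $B=A\setminus\{t\}$ and $Y=W_{r_n-1}(B)$.
Then $Yt\subseteq W_{r_n}(A)$.
Since $2(r_n-1)=r_{n+1}$, we also have $Y^{-1}Y=W_{r_{n+1}}(B)$.
Now apply (S2) and Lemma \ref{product}.
\end{proof}

\section{The cost of inflation}\label{descent:sec}

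At a successor ordinal the available word length nearly doubles.
At a limit ordinal we must spend word length on inflations, and many limit ordinals may occur in a row.
We therefore pass from $\alpha$ to $\alpha[n]+n$ rather than to $\alpha[n]$.
This will cost a factor polynomial in $n$, and the $n$ successors will return an exponential one.

Write $\As\to\Bs$ if $\Bs$ is a restriction of an inflation of $\As$, and $\As\to_c\Bs$ if $\Bs$ is reached from $\As$ in at most $c$ such steps.
For $c\ge1$, a further restriction does not add to the count.

\begin{lem}\label{rules}
Let $\As$ be a nonempty signature and $c\ge1$.
\begin{enumerate}
\item If $\As\to_c\Bs$ and $A$ has signature $\As$, then $W_{3^c}(A)$ contains a standard set with signature $\Bs$.
\item If $\As\to_c\Bs$, then $\Cs+\As\to_c\Cs+\Bs$ and $\exp(\As)\to_c\exp(\Bs)$.
\item $\As*\one\to_c\As\cdot2^c$.
\end{enumerate}
\end{lem}

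\begin{proof}
An inflation uses words of length at most $3$, which gives (1).

For (2) it suffices to treat one inflation, by $m\in\As$.
In $\Cs+\As$, the elements of $\Cs$ have value $0$ with $m$.
By (S3) they are not copied, and they have value $0$ with every new element.
In the inflation of $\exp(\As)$ by $m$, discard the elements $i^m$ with $\As(i,m)=0$.
Each formula in (S3) increases by $1$ when all values of $\As$ do.
So what remains is the exponential of the inflation of $\As$.

Inflating $\As*\one$ by its greatest element gives $(\As+\As)*\one$.
Do this $c$ times and delete the greatest element to obtain (3).
\end{proof}

\begin{lem}\label{limit}
Let $n\ge2$ and $2^c\ge2n$.
If $\alpha\le\tau_h$ is a limit ordinal, then
\[
\Rs_\alpha\to_{hc}\Rs_{\alpha[n]+n}.
\]
\end{lem}

\begin{proof}
We use induction on $h\ge1$.
Write $\alpha=\gamma+\omega^\beta$, where $\omega^\beta$ is the last term of the Cantor normal form.
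Then $\Rs_\alpha=\Rs_\gamma+\Rs_{\omega^\beta}$ and $\Rs_{\alpha[n]+n}=\Rs_\gamma+\Rs_{(\omega^\beta)[n]+n}$.
By Lemma \ref{rules}(2) we may assume that $\gamma=0$.

For any $\delta$, equation (\ref{Rrules}) and Lemma \ref{rules}(3) give $\Rs_{\omega^{\delta+1}}\to_c\Rs_{\omega^\delta}\cdot2^c$.
Keep the first $m$ summands, and one element from each of the next $n$.
This shows that
\begin{equation}\label{split}
\Rs_{\omega^{\delta+1}}\to_c\Rs_{\omega^\delta\cdot m+n}\qquad(1\le m\le n).
\end{equation}
If $\beta$ is a successor, as it must be when $h=1$, take $m=n$.

If $\beta$ is a limit, then $\beta\le\tau_{h-1}$ and $\Rs_{\omega^\beta}=\exp(\Rs_\beta)$.
By induction $\Rs_\beta\to_{(h-1)c}\Rs_{\beta[n]+n}$.
The ordinal $1+\beta[n]+1$ is either $\beta[n]+1$ or $\beta[n]+2$, so $\Rs_{\beta[n]+n}$ restricts to $\Rs_{1+\beta[n]+1}$.
Lemma \ref{rules}(2) now gives
\[
\Rs_{\omega^\beta}\to_{(h-1)c}\Rs_{\omega^{\beta[n]+1}}.
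\]
Finish by applying (\ref{split}) with $\delta=\beta[n]$ and $m=1$.
\end{proof}

\section{The depth functions}\label{growth:sec}

\subsection{The lower bound}

\begin{prop}\label{lower}
For each $h\ge1$ there is an $n_0$ such that
\[
D(\alpha,r_n)\ge H_\alpha(n)-n
\]
whenever $\alpha\le\tau_h$ and $n\ge n_0$.
\end{prop}

\begin{proof}
Choose $n_0\ge2$ so that $4(16n^2)^h\le r_n$ for all $n\ge n_0$.
We claim that
\begin{equation}\label{step}
D(\alpha,r_n)\ge1+D(\alpha[n],r_{n+1})\qquad(0<\alpha\le\tau_h,\ n\ge n_0).
\end{equation}
For successors this is Lemma \ref{succ}.
Let $\alpha$ be a limit, and let $c$ be least with $2^c\ge2n$.
Then $3^c\le4^c\le16n^2$.
Since $r_1=4$, we have $3^{hc}r_1\le r_n$.

By Lemmas \ref{limit} and \ref{rules}(2), $\exp(\Rs_\alpha)\to_{hc}\exp(\Rs_{\alpha[n]+n})$.
Lemma \ref{rules}(1), followed by $n$ applications of Lemma \ref{succ}, yields
\[
D(\alpha,r_n)\ge D(\alpha[n]+n,r_1)\ge n+D(\alpha[n],r_{n+1}).
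\]
This proves (\ref{step}).

The proposition follows by induction on $\alpha$, simultaneously for all $n\ge n_0$.
It is trivial for $\alpha=0$.
For $\alpha>0$, inequality (\ref{step}) gives
\[
D(\alpha,r_n)\ge1+H_{\alpha[n]}(n+1)-(n+1)=H_\alpha(n)-n.\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{kernel}
Let $A$ be a nonempty standard set.
There is a standard set $B$ with $\rho(B)<\rho(A)$ and $|B|\le(8r+1)|A|$ such that
\[
\dep W_r(A)\le1+\dep W_{4r}(B).
\]
\end{lem}

\begin{proof}
Let $t$ be the greatest element of $A$.
An element of $\partial W_r(A)$ is given by a word of length at most $4r$ with exponent sum zero in $t$.
It is therefore a product of at most $4r$ elements $(a^{\pm1})^{t^p}$, with $a\in A\setminus\{t\}$ and $|p|\le4r$.
Conjugation by $t^{4r}$ carries $\partial W_r(A)$ into $W_{4r}(B)$, where $B$ is the set in (S4) for $q=8r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
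Part (1) is Proposition \ref{lower} with $\alpha=\tau_{k-1}$.

For (2), fix $k$.
If $\beta\le\tau_k$, the expression for $\Rs_\beta$ has nesting bounded in terms of $k$.
So for each $N$ only finitely many such $\beta$ satisfy $|\Rs_\beta|\le N$, and they can be listed primitive recursively.
Define $L(0,r,N)=0$ and, for $0<\alpha\le\tau_k$,
\[
L(\alpha,r,N)=1+\max\{L(\beta,4r,(8r+1)N)\mid\beta<\alpha,\ |\Rs_\beta|\le(8r+1)N\}.
\]
By transfinite induction on $\alpha\le\tau_k$, $\PA$ proves that this recursion halts for all $r$ and $N$.

By Lemma \ref{kernel}, inequality (\ref{size}) and induction on the rank, we have $\dep W_r(A)\le L(\rho(A),r,N)$ whenever $\rho(A)\le\tau_k$ and $|A|\le N$.
Hence $d_k(r)\le L(\tau_k,r,2)$.

Finally, let $\Psi$ be a nondecreasing provably total function.
The function $n\mapsto\Psi(r_{n+1})+n$ is eventually exceeded by some $H_{\tau_h}$, and we may take $h=2$ if $\Psi$ is primitive recursive.
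For large $n$ and $r_n\le r\le r_{n+1}$, part (1) gives $d_{h+1}(r)>\Psi(r)$.
\end{proof}

\section{Unprovability}\label{logic:sec}

Elements of $F$ are coded by their finite lists of breakpoints and values.
In this coding the group operations, the operation $\partial$, and the map $(k,r)\mapsto W_r(f_k,g_k)$ are primitive recursive.

\begin{proof}[Proof of Theorem \ref{main}]
The statement is true by Theorem \ref{growth}(2).
If $\PA$ proved it, then $(k,r)\mapsto d_k(r)$ would be provably total, and so would
\[
n\mapsto n+\max_{2\le k\le n+2}d_k(r_n).
\]
By Theorem \ref{growth}(1), this function is eventually at least $H_{\tau_h}$ for every $h$.
That is impossible.
\end{proof}

To deduce (\ref{D}) from Conjecture \ref{BS} we must deal with the finite groups allowed in the definition of elementary amenability.

\begin{lem}\label{finite}
Every finite quotient of a finitely generated subgroup of $F$ is solvable.
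\end{lem}

\begin{proof}
Otherwise some finitely generated $K\le F$ maps onto a nonabelian finite simple group $Q$.
Let $J_1,\dots,J_m$ be the components of the support of $K$, and let $N_i$ be the kernel of the action on $J_i$.
The iterated commutator $[N_1,\dots,N_m]$ lies in $\bigcap N_i=1$, so the $N_i$ cannot all map onto $Q$.
Thus the map to $Q$ factors through the action on one component $J$.

Choose $x,y\in K'$ whose images do not commute.
They have slope $1$ near the ends of $J$, so their supports in $J$ lie in a compact interval $C\subset J$.
As $K$ fixes no point of $J$, some $h\in K$ moves $C$ entirely to its right, and so does $h^{|Q|}$.
Then $x$ and $y^{h^{|Q|}}$ commute on $J$ and have the same images as $x$ and $y$.
This is a contradiction.
\end{proof}

By Chou's theorem \cite{Chou}, the elementary amenable groups are built from finite and abelian groups by extensions and directed unions.
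We formalize the notion accordingly.
A countable group is elementary amenable if it labels the root of a countable tree of countable groups which has no infinite branch, and in which each label is finite, or abelian, or an extension formed from its two children, or the directed union of its children.
The relevant maps are part of the data.

\begin{proof}[Proof of Theorem \ref{unprovable}]
For a finite $S\subseteq F$, search for the least $n$ such that either $\partial^nS\subseteq\{1\}$, or $W_n(S)$ contains a noncommuting pair satisfying the defining relations of $F$.
Statement (\ref{D}) says that the search always halts.
The group $G_{\tau_k}$ contains no copy of $F$ \cite[\S9.1]{BBM}, so on $W_r(f_k,g_k)$ the search returns $d_k(r)$.
A proof of (\ref{D}) in $\PA$ would thus make $(k,r)\mapsto d_k(r)$ provably total, and we have just seen that it is not.

By conservativity, it remains to derive (\ref{D}) from the conjecture within $\ACA$.
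Call a countable group $Q$ \emph{good} if, for each finite $S\subseteq F$ and each homomorphism $\gen S\to Q$, the image of $S$ has finite depth.
A homomorphism is determined by its values on $S$, so this property is arithmetical in $Q$.

Abelian groups are good.
Finite groups are good by Lemma \ref{finite}, whose proof needs only arithmetical comprehension and induction.
A directed union of good groups is good.
Suppose that $N$ and $Q/N$ are good, and consider a homomorphism $\gen S\to Q$.
Some $\partial^nS$ is mapped into $N$.
This is again a finite subset of $F$, so its image has finite depth.
Hence $Q$ is good.

In a tree of groups as above, the set of nodes whose labels are not good exists by arithmetical comprehension.
Each such node has a child of the same kind.
There is no infinite branch, so the label of the root is good.
If $\gen S$ is elementary amenable, applying this to the identity map shows that $S$ has finite depth.
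\end{proof}

\section{The dichotomy fails for slow pairs}\label{slow:sec}

\subsection{The group}

Let $\PSL$ act on $\R\cup\{\infty\}$, and let $\mu$ be its Haar measure.
Fix a relatively compact open neighborhood $U$ of the identity such that $0u\in(-1,1)$ for all $u\in U$.
Choose hyperbolic elements $a,b$, with repelling fixed points $\xi_a,\xi_b$ and attracting fixed points $\eta_a,\eta_b$, so that
\begin{equation}\label{choice}
\xi_a<\xi_b<-1<1<\eta_a<\eta_b,\qquad
\mu(U\cap Us^{-1})>\tfrac34\mu(U)\quad(s=a,b).
\end{equation}
Sufficiently short translations along suitable axes satisfy these conditions, which are open.
Each nontrivial relation holds only on a nowhere dense set of pairs.
So we may also require that $a$ and $b$ freely generate a free group $\Gamma$.

Let $\Omega$ be the abelian group of finitely supported functions $\R\to\Z$.
For $\phi\ne0$ let $\tp\phi$ be the greatest point of its support, and put $\tp0=-\infty$.
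Order $\Omega$ by declaring $\phi>0$ when $\phi(\tp\phi)>0$.
Let $\delta_x$ be the indicator function of $\{x\}$, and let $\sigma_d$ translate a function by $d$ to the right.
For $s\in\{a,b\}$ define
\[
\phi\hat s:=
\begin{cases}
\phi+\delta_{\xi_s}&\text{if }\tp\phi\le\xi_s,\\
\sigma_{xs-x}(\phi)&\text{if }x=\tp\phi\in(\xi_s,\eta_s),\\
\phi&\text{if }\tp\phi\ge\eta_s.
\end{cases}
\]
Each $\hat s$ is an order automorphism of $\Omega$.
Put $f=\hat a$, $g=\hat b$ and $G=\gen{f,g}$, and extend $s\mapsto\hat s$ to a homomorphism $w\mapsto\hat w$ from $\Gamma$ onto $G$.

If $K$ is a sufficiently large countable subfield of $\R$, the functions supported in $K$ form an invariant subset on which $G$ acts faithfully.
This subset is a countable dense order without endpoints.
Completing it realizes $G$ as a group of homeomorphisms of $I$.

In this realization $\hat s$ has three bumps.
There is a positive bump corresponding to $\tp\phi\le\xi_s$, with a negative bump adjoining it on the left and a positive one on the right.
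By (\ref{choice}), the ends of the middle bump of $g$ lie in the two extreme orbitals of $f$.
The transition points of $f$ and $g$ are distinct, so $\{f^n,g^n\}$ is fast for large $n$.
It is then a standard pair of oscillation $3$, and Theorem \ref{slow}(1) follows from (S1).

From now on we work in $\Omega$.
A \emph{ball} of radius $r\in\R$ is a set
\[
B(\phi,r):=\{\psi\mid\tp(\psi-\phi)<r\}.
\]
Balls are convex, and any two are nested or disjoint.
We always take the \emph{center} $\phi$ to be supported in $[r,\infty)$, which determines it.
The \emph{position} of the ball is $\tp\phi$ if $\phi\ne0$, and is $r$ if $\phi=0$.

The support of $\hat s$ is $B_s:=B(0,\eta_s)$.
The map $\hat s$ takes balls to balls.
If $D=B(\phi,r)$ has position $x$, then:
\begin{enumerate}
\item[(i)] $D\hat s=D$ if $x\ge\eta_s$;
\item[(ii)] $D\hat s=B(\sigma_d(\phi),r+d)$, where $d=xs-x$, if $\xi_s<x<\eta_s$;
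\item[(iii)] $D\hat s=B(\phi+\delta_{\xi_s},r)$ if $x\le\xi_s$.
\end{enumerate}
In particular $\hat s$ moves $D$ exactly when $D\subsetneq B_s$.

\subsection{Nonamenability}

The next proposition violates F\o lner's criterion, and so proves Theorem \ref{slow}(2).

\begin{prop}
Every finite $\Phi\subseteq G$ satisfies
$|\Phi\cap\Phi f^{-1}|+|\Phi\cap\Phi g^{-1}|\le\frac43|\Phi|$.
\end{prop}

\begin{proof}
Form a graph on $U\times\Phi$ by joining $(u,k)$ to $(us,k\hat s)$, for $s\in\{a,b\}$, whenever both lie in $U\times\Phi$.
Since $\Gamma$ is free, the graph is a forest.

Suppose that a path starting at $(u,k)$ spells $w\in\Gamma$.
As $U$ is open, there is a path spelling $w$ from $(u',k)$ for every $u'$ near $u$.
Rule (ii) applies at each step and gives
\[
B(0,0u')\hat w=B(0,0u'w).
\]
If $\hat w=1$, then $w$ fixes an open set of points $0u'$, and so $w=1$.
Thus each component of the graph projects injectively to $\Phi$.

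Order $\Phi$, and root each component at the vertex with least second coordinate.
Send each edge to its endpoint farther from the root.
This map is injective and Borel.
If edges are parametrized by their initial vertices, it is piecewise given by maps preserving the product of $\mu$ with counting measure.
Therefore
\[
\sum_{s\in\{a,b\}}\mu(U\cap Us^{-1})\,|\Phi\cap\Phi\hat s^{-1}|\le\mu(U)\,|\Phi|,
\]
and (\ref{choice}) completes the proof.
\end{proof}

\subsection{Blocks}

A \emph{block} is a ball in the $G$-orbit of $B_a$ or of $B_b$.

\begin{lem}\label{tree}
The orbits of $B_a$ and $B_b$ are distinct.
With loops deleted, the Schreier graph of each is a tree.
\end{lem}

\begin{proof}
The stabilizer in $\Gamma$ of $\xi_s$ or of $\eta_s$ is a solvable subgroup containing the free generator $s$, so it equals $\gen s$.
The Schreier graph of $\Gamma$ on the orbit of such a point is therefore a tree with one loop.
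Since $\gen a$ and $\gen b$ are not conjugate, $\xi_a\Gamma\ne\xi_b\Gamma$ and $\eta_a\Gamma\ne\eta_b\Gamma$.

Discard all loops.
Let $\ell(D)$ be the size of the support of the center of $D$, and call an edge \emph{level} if it preserves $\ell$.
Every other edge comes from (iii).
It joins some $B(\phi,r)$ with $\tp\phi<\xi_s$ to $E=B(\phi\pm\delta_{\xi_s},r)$, and we say that it \emph{descends} from $E$.

The level component of $B_s$ consists of balls $B(0,r)$.
It embeds in the Schreier graph of $\eta_s\Gamma$, so it is a tree.

Now let $E$ be as above.
Its level component consists of translates by $x-\xi_s$ of the balls $B(\phi\pm n\delta_{\xi_s},r)$, with $x\in\xi_s\Gamma$ and $n\ge1$.
Edges of type (ii) fix $n$ and move $x$ along the Schreier graph of $\xi_s\Gamma$.
Level edges of type (iii) occur only at $x=\xi_s$, and change $n$ by one.
So this component is a tree, and the edge descending from $E$ is the only edge descending from it.

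The orbit of $B_s$ is thus obtained from the level component of $B_s$ by repeatedly attaching trees along single edges.
It is a tree, and its balls with center $0$ have radii in $\eta_s\Gamma$.
\end{proof}

Let $C$ be a block.
Write $C=B_sh$, where $h$ is spelled by the path in the tree, and put $t_C=\hat s^{\,h}$.
Call a subset of $C$ \emph{bounded} if it lies in a ball properly contained in $C$.
A finite union of bounded sets is bounded.

Given a word $k=x_1\cdots x_n$ in $f^{\pm1}$ and $g^{\pm1}$, its \emph{list} consists of the blocks
\[
D_i:=B_{s_i}(x_1\cdots x_{i-1})^{-1},\qquad\text{where }x_i=\hat s_i^{\pm1}.
\]

\begin{lem}\label{rigid}
For each block $C$ there is a homomorphism $\chi_C$ from the stabilizer of $C$ to $\Z$, such that $k$ agrees with $t_C^{\chi_C(k)}$ on $C$ off a bounded set.
Moreover:
\begin{enumerate}
\item If $k$ fixes $C$ and $\chi_C(k)=0$, then the support of $k$ in $C$ is covered by disjoint $k$-invariant blocks $D\subsetneq C$ with $\chi_D(k)\ne0$.
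These can be taken from the list of any word for $k$.
\item If $k\in G$ fixes a block $D\subsetneq C$, then $k$ fixes $C$ and $\chi_C(k)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k=x_1\cdots x_n$ fix $C$, and call $i$ \emph{active} if $D_i\supseteq C$.
An inactive letter fixes the current image of $C$.
So the active letters trace a closed path at $C$ in the graph formed by the tree of Lemma \ref{tree} and the single loop $\hat s$ at $B_s$.
Their product is therefore $t_C^p$ for some $p$.

Let $u_i$ be the product of the active letters before $x_i$.
Then
\begin{equation}\label{factor}
k=\Big(\prod_{i\text{ inactive}}y_i\Big)t_C^p,\qquad y_i=u_ix_iu_i^{-1}.
\end{equation}
The support of $y_i$ is the block $D_i'=B_{s_i}u_i^{-1}$.
Since $Cu_i=Cx_1\cdots x_{i-1}$, this block is properly contained in $C$ or disjoint from $C$.
Thus $k$ agrees with $t_C^p$ on $C$ off a bounded set.
Nonzero powers of $t_C$ move every point of $C$, so $p$ depends only on $k$.
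Elements fixing $C$ preserve boundedness, so $\chi_C(k):=p$ is a homomorphism.

Suppose that $p=0$.
The maximal blocks among those $D_i'$ lying in $C$ are disjoint, and they cover the support of $k$ in $C$.
They are invariant under every $y_j$, and hence under $k$.
Since $D_i$ is the image of $D_i'$ under a product of the $y_j^{-1}$, each of these maximal blocks is on the list.
Repeat the argument inside any of them on which $\chi$ vanishes.
The list is finite, so this process stops, proving (1).

For (2), apply (\ref{factor}) to $D$.
Each factor is supported on a block which is contained in $D$ or disjoint from $D$.
Such a block is properly contained in $C$ or disjoint from $C$.
So each factor fixes $C$ and lies in the kernel of $\chi_C$.
\end{proof}

Call $D$ a \emph{block of $k$} if $Dk=D$ and $\chi_D(k)\ne0$.
Equivalently, $Dk=D$ and the support of $k$ in $D$ is unbounded, so the notion is compatible with conjugation.
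By Lemma \ref{rigid}(2), distinct blocks of $k$ are disjoint.
The group $G$ is supported on $B_b$.
Lemma \ref{rigid}(1) therefore shows that the blocks of $k$ cover its support, and that they all occur on the list of any word for $k$.
In particular there are finitely many.

\subsection{The missing subgroups}

The two propositions below complete the proof of Theorem \ref{slow}.

\begin{prop}
The group $G$ contains no copy of $F$.
\end{prop}

\begin{proof}
Suppose that $H\le G$ is isomorphic to $F$.
The maximal blocks among the blocks of two generators of $H$ are $H$-invariant and cover the support of $H$.
Every nontrivial normal subgroup of $H$ contains $H'$, so $H$ acts faithfully on one of these blocks, say $C$.
By the choice of $C$, the homomorphism $\chi_C$ is nonzero on $H$.

The group $F$ is generated by elements which are the identity near one end of $I$.
Each of these commutes with a nontrivial element of $F'$.
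So there are commuting elements $x\in H$ and $y\in H'\setminus\{1\}$ with $\chi_C(x)\ne0$.
As $\chi_C(y)=0$, the element $y$ has a block $D\subsetneq C$.
The element $x$ permutes the finitely many blocks of $y$ and preserves their order, so it fixes $D$.
This contradicts Lemma \ref{rigid}(2).
\end{proof}

\begin{prop}
The group $G$ contains no nonabelian free group.
\end{prop}

\begin{proof}
Suppose that $H\le G$ is free of rank two.
The list of a concatenation of words for the generators of $H$ and their inverses consists of $H$-translates of their lists.
So the blocks of elements of $H$ fall into finitely many $H$-orbits.

For a normal subgroup $N$ of $H$, let $\mathcal O(N)$ be the set of orbits containing a block of an element of $N$.
Choose $N\ne1$ with $\mathcal O(N)$ minimal.
Preorder $\mathcal O(N)$ by putting $O\preceq O'$ when a member of $O$ is contained in a member of $O'$.
Let $O$ be maximal, and put $V=\bigcup O$.

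By maximality, any block of an element of $N$ which meets $V$ lies in a member of $O$.
By minimality, every nontrivial subgroup of $N$ which is normal in $H$ has an element with a block in $O$.
In particular $N$ acts faithfully on $V$.

Suppose first that $O$ is a chain under inclusion.
We show that no element of $H''$ has a block in $O$, which is a contradiction because $N''\ne1$.
This is clear if $O$ has one member.
Otherwise $O$ has no least member, since $H$ is transitive on it.

On the sufficiently small members of any chain of balls without a least member, a single one of the rules (i)--(iii) describes a given generator.
The generator then changes their radii by one M\"obius map: the identity, $s$, or a translation.
The same holds for its inverse.
Hence each element of $H$ changes the radii of all sufficiently small members of $O$ by one M\"obius map.
This defines a homomorphism $H\to\PSL$.
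Its image fixes the infimum of the radii, viewed in $\R\cup\{\infty\}$, and so is metabelian.
Each element of $H''$ therefore fixes all sufficiently small members of $O$.
By Lemma \ref{rigid}(2), it has no block in $O$.

So $O$ is not a chain.
Take $c\in N\setminus\{1\}$.
Its support in $V$ is covered by finitely many members of $O$, whose union we call $E$.
We claim that $Eh\cap E=\emptyset$ for some $h\in H$.

Call two members of $O$ equivalent if a member of $O$ contains both.
If there is one class, then $E$ lies in a single $D\in O$.
Since $O$ is an orbit with two disjoint members, some translate of $D$ misses $D$.
If there are several classes, their unions are disjoint convex sets which $H$ permutes transitively, so none is rightmost.
Choose $h$ taking the leftmost one that meets $E$ beyond the rightmost one that meets $E$.
This proves the claim.

The elements $c$ and $c^h$ of $N$ now have disjoint nonempty supports in $V$.
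Since $N$ acts faithfully on $V$, they generate a copy of $\Z^2$.
A free group has no such subgroup.
\end{proof}

\end{document}
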